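\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

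\title{Projective bundles of singular cubics over a general base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Kebekus characterized the projective bundles of nodal and cuspidal
  plane cubics over a complete complex curve, up to finite base change,
  by a condition on roots of unity. We extend this to normal bases of any
  dimension and characteristic, with a sharp bound for the degree of the
  base change. In characteristic zero neither base change nor normality
  is needed: over any connected proper scheme, the projective bundles
  with a given Jacobian and at least one cusp are classified by compactly
  supported cohomology of the nodal locus, and the order of a class is
  the least degree of a polarization.

  We also ask whether the projectivity of a family of arbitrarily
  singular rational curves is detected by the bundles of cubics which map
  to it. Over smooth complex curves this is true in arithmetic genus at
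  most two and false in every higher genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a connected Noetherian scheme. A \emph{bundle of singular
cubics} over $S$ is a flat proper morphism $\pi:X\to S$ from an algebraic
space whose geometric fibers are integral nodal or cuspidal plane cubics.
We call the bundle \emph{projective} if it carries a relatively ample line
bundle, that is, one of positive degree on the fibers. The least such
degree is the \emph{index} $\ind(X)$, and $\ind(X)=\infty$ if there is
none. For instance, $X$ is a family of cubic curves in the
projectivization of a vector bundle of rank three exactly when $\ind(X)$
divides $3$. Our purpose is to determine the projective bundles and their
indices.

Such bundles appear as partial normalizations of families of singular
rational curves. Kebekus used them in this way in \cite{Keb02a} to bound
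the dimension of families of singular rational curves of minimal degree.
In \cite[thms.~3.1 and 3.2]{Keb02b} he characterized the projective ones
when $S$ is a complete smooth complex curve and nodal fibers occur. After
a finite base change, they are obtained from $\PP_1\times S$ by elementary
transformations centered at roots of unity, followed by the identification
of the sections $0$ and $\infty$. We are not aware of a later extension of
this result.

We remove its hypotheses as follows. Theorems~\ref{thm:construction} and
\ref{thm:normalform} treat normal bases of any dimension and
characteristic, compute the index, and bound the degree of the base
change. In characteristic $p$ the original statement has to be modified;
see example~\ref{exa:p}. Theorem~\ref{thm:classification} gives a
classification without base change, over bases which may be singular and
non-reduced, and does not require nodal fibers. It yields an exact count
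of the projective bundles over a curve and a rigidity statement in higher
dimension. Finally, theorems~\ref{thm:test} and \ref{thm:counter} show how
far the reduction to cubics decides projectivity for rational curves with
arbitrary singularities.

Several ingredients are known. The osculating points of
section~\ref{sec:projective} are those of \cite{Keb02b}. The principle
that projective twists of a genus one fibration correspond to torsion
classes goes back to Kodaira and Raynaud, see \cite[ch.~XIII]{Ray70}, and
the use of the Kummer sequence is familiar from Ogg--Shafarevich theory,
see \cite{DG94}. We also use Ferrand's pinching \cite{Fer03} and Mumford's
theta groups \cite[\S23]{Mum70}. The argument over $\overline{\FF}_p$ in
theorem~\ref{thm:test} follows an idea of Keel \cite{Kee99}.

Throughout, base schemes are Noetherian, cohomology of group schemes is
\'etale cohomology, and $\Bbbk$ is an algebraically closed field. A
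$\PP_1$-bundle is a smooth proper morphism with geometric fibers $\PP_1$.
The degree of a line bundle always means its degree on the fibers.

\section{Pinching, elementary transformations and twists}

This section collects the three constructions which occur in the
statements of section~\ref{sec:results}.

\subsection{Pinching}\label{sec:pinching}

Let $P\to S$ be a $\PP_1$-bundle and $\Sigma\subset P$ a closed subscheme
which is finite over $S$. Let $\rho:\Sigma\to D$ be an $S$-morphism to a
finite $S$-scheme such that $\cO_D\to\rho_*\cO_\Sigma$ is injective. By
\cite[thms.~5.4 and 2.2]{Fer03}, the push-out $X=P\sqcup_\Sigma D$ exists
as a scheme and has the following properties. The map $\eta:P\to X$ is
finite, surjective, and an isomorphism over $X\setminus D$. The functions
on $X$ are the functions on $P$ whose restriction to $\Sigma$ comes from
$D$. A line bundle on $X$ is the same as a line bundle $L$ on $P$, a line
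bundle $N$ on $D$, and an isomorphism $L|_\Sigma\cong\rho^*N$.

The scheme $X$ is proper over $S$, and we call it a \emph{pinched family}.
Every proper family whose normalization is a $\PP_1$-bundle, and whose
non-normal locus is finite over $S$, arises in this way from its
conductor. We say that $X$ has \emph{genus $g$} if $\eta_*\cO_P/\cO_X$ is
locally free of rank $g$ over $S$. Then $X$ is flat over $S$ and its
geometric fibers are integral rational curves of arithmetic genus $g$.

\begin{lem}\label{lem:pinch}
  A pinched family carries a line bundle of degree $k$ if and only if some
  $L\in\Pic(P)$ of degree $k$ satisfies $L|_\Sigma\in\rho^*\Pic(D)$. It is
  projective over $S$ if and only if $\omega_{P/S}|_\Sigma$ has finite
  order in $\Pic(\Sigma)/\rho^*\Pic(D)$.
\end{lem}

\begin{proof}
  The first assertion restates the description of line bundles. A line
  bundle on $X$ is relatively ample if and only if its pull-back to $P$
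  is. If $L\in\Pic(P)$ has degree $k$, then $L^2\otimes\omega_{P/S}^k$
  comes from $S$. This gives the second assertion.
\end{proof}

A \emph{double section} of $P$ is a relative effective Cartier divisor of
degree two. If $\Sigma$ is a double section and $D=S$, the push-out is a
bundle of singular cubics $X(P,\Sigma)$, and its formation commutes with
base change. A fiber is nodal exactly where $\Sigma\to S$ is \'etale.

\subsection{Reduction to $\PP_1$-bundles}

Let $X\to S$ be any bundle of singular cubics, and let $S^\flat\subset X$
be the locus of singular points of fibers, with its reduced structure. The
map $S^\flat\to S$ is proper and each of its geometric fibers has one
point. It is therefore a finite universal homeomorphism.

\begin{lem}\label{lem:reduction}
  The bundle $X\times_SS^\flat$ is of the form $X(P,\Sigma)$. If $S$ is
  normal and connected and the generic fiber is nodal, then $S^\flat=S$.
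\end{lem}

\begin{proof}
  For the first claim we may assume that $S$ is reduced and that a section
  $s$ passes through the singular points of all fibers. Let $P$ be the
  blow-up of $X$ along $s$, with exceptional divisor $\Sigma$. That $P$ is
  a $\PP_1$-bundle and $X=X(P,\Sigma)$ can be checked \'etale locally on
  $S$. We may thus take $S=\Spec R$ and a Weierstrass equation for $X$ in
  which $s$ is the origin. Since $R$ is reduced, the equation reads
  $$
  y^2+a_1xy=x^3+a_2x^2 .
  $$
  Set $F=z^2+a_1z-a_2$. As $R[z]=R[F]\oplus R[F]z$, the substitution
  $x=F$, $y=zF$ identifies the affine ring $R[x]\oplus R[x]y$ with
  $R+FR[z]$. The powers of the ideal of $s$ become the ideals $F^mR[z]$.
  So the blow-up of this chart is $\Spec R[z]$, with exceptional divisor
  $\{F=0\}$, and the claim follows.

  The Jacobian scheme of a nodal cubic is geometrically one reduced point,
  so the node is rational over the ground field. In the second claim
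  $S^\flat\to S$ is therefore finite and birational, hence an isomorphism.
\end{proof}

We will often use that a universal homeomorphism induces an equivalence of
\'etale sites \cite[tag~04DZ]{Stacks}.

\begin{defn}\label{def:nodal}
  The \emph{nodal locus} is the open subscheme $j:U\to S$ over which the
  fibers are nodal. Over $U\times_SS^\flat$ the double section $\Sigma$ is
  \'etale, so it comes from an \'etale double cover $\varepsilon$ of $U$,
  the \emph{cover of branches}. For $k$ invertible on $S$, we let
  $\mu_k^\varepsilon$ be the local system on $U$ obtained by twisting
  $\mu_k$ with $\varepsilon$, the involution acting by inversion.
\end{defn}

\subsection{Elementary transformations}\label{sec:elt}

Let $q:\Sigma\to S$ be finite and flat of degree two, and let
$M\in\Pic(\Sigma)$. The surjection $q^*q_*M\to M$ embeds $\Sigma$ as a
double section into $\PP(q_*M)$, with $\cO(1)|_\Sigma=M$. We set
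$$
X[M]:=X(\PP(q_*M),\Sigma).
$$
This depends only on the class of $M$ modulo $q^*\Pic(S)$. Conversely, let
$\Sigma$ be a double section of $\PP(E)$ and $M:=\cO(1)|_\Sigma$. Since
$\cO(1)(-\Sigma)$ has degree $-1$, we have $E\cong q_*M$, and
$X(\PP(E),\Sigma)=X[M]$. This is the correspondence between binary
quadratic forms and line bundles on double covers \cite{Woo11}.

Now let $Z\subset S$ be an effective Cartier divisor, possibly empty. Glue
two copies $\sigma_0,\sigma_\infty$ of $S$ along $Z$ to obtain a flat
double cover $\Sigma_Z$ of $S$. A line bundle on $\Sigma_Z$ is a triple
$(N_0,N_\infty,\phi)$, where $N_0,N_\infty$ are line bundles on $S$ and
$\phi:N_\infty|_Z\to N_0|_Z$ is an isomorphism. For a unit
$\tau\in\cO(Z)^*$ we set
$$
M_\tau:=(\cO_S,\cO_S,\tau),\qquad X[Z,\tau]:=X[M_\tau].
$$
The sheaf $q_*M_\tau$ is the kernel of $\cO_S^2\to\cO_Z$,
$(u,v)\mapsto u-\tau v$. The construction can therefore be pictured as
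$$
\xymatrix{
  \PP_1\times S \ar@{-->}[rrrr]^{\text{elementary transformation}}_{\text{along the graph of }\tau}
  &&&& \PP(q_*M_\tau) \ar[rrr]^{\text{identify }0\text{ and }\infty}
  &&& X[Z,\tau]. }
$$
The bundles of \cite[thm.~3.1]{Keb02b} are those where $S$ is a smooth
complex curve, $Z$ is a disjoint union of divisors $D_i$, and
$\tau|_{D_i}$ is a constant $\xi_i$.

\subsection{Twists}

We recall some facts on flat proper families $X\to S$ of integral curves
of arithmetic genus one; see \cite[thm.~8.8]{AK80} and
\cite[II.2.7]{DR73}. The group $G=\Pic^0_{X/S}$ is smooth and separated,
with connected fibers. The map $x\mapsto\cO(x)$ identifies the relative
smooth locus $X^{\sm}$ with the $G$-torsor $\Pic^1_{X/S}$, and the action
of $G$ on $X^{\sm}$ extends to $X$.

A \emph{Weierstrass bundle} is a bundle of singular cubics $W\to S$ with a
section $e$ in $W^{\sm}$, so that $W^{\sm}=G$. Regluing $W$ by a cocycle
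of translations which represents a class $\alpha\in H^1(S,G)$ gives a
bundle $W^\alpha$, a \emph{twist} of $W$. Twists are counted by their
classes $\alpha$. The group $\Pic^0$ of $W^\alpha$ is again $G$, and its
torsor $\Pic^k$ has class $k\alpha$. Every bundle $X$ is a twist of a
Weierstrass bundle, its \emph{Jacobian}, which is obtained by twisting $X$
with the negative of the class of $X^{\sm}$. The following is well known.

\begin{lem}\label{lem:torsion}
  If $W^\alpha$ carries a line bundle of degree $k>0$, then $k\alpha=0$.
  If $k\alpha=0$, then $W^\alpha$ carries a line bundle of degree $k^2$.
\end{lem}

\begin{proof}
  The equation $k\alpha=0$ says that $\Pic^k$ has a section. Such a
  section is represented \'etale locally by line bundles $L_i$, unique up
  to pull-backs from the base. As $\pi_*L_i$ is locally free of rank $k$,
  the line bundles $L_i^k\otimes\pi^*\det(\pi_*L_i)^{-1}$ are canonically
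  independent of the choices, and they glue.
\end{proof}

\section{Characterization and classification of projective bundles}
\label{sec:results}

The first two theorems extend \cite[thms.~3.1 and 3.2]{Keb02b}. One
computes the index of the bundles constructed in section~\ref{sec:elt},
and the other shows that these account for all projective bundles after a
controlled base change.

\begin{thm}\label{thm:construction}
  Let $S$ be a connected scheme. The index of $X[M]$ is the order of $M$
  in $\Pic(\Sigma)/q^*\Pic(S)$. The index of $X[Z,\tau]$ is the order of
  $\tau$ in the cokernel of $\cO(S)^*\to\cO(Z)^*$.
\end{thm}

Over a complete complex curve, and for non-zero $D_i$, we recover
Kebekus' condition that all $\xi_i/\xi_l$ be roots of unity.

\begin{thm}\label{thm:normalform}
  Let $X$ be a bundle of singular cubics over a connected normal scheme
  $S$, with at least one nodal fiber. Then $X$ is projective if and only
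  if there is a finite flat surjection $S'\to S$ such that
  $$
  X\times_SS'\cong X[Z,\tau]
  $$
  for an effective Cartier divisor $Z\subset S'$ and a unit
  $\tau\in\cO(Z)^*$ of finite order. If $\ind(X)=k$, one can arrange that
  $\tau^k=1$ and that $S'\to S$ has degree $2k$. For every odd $k$ there
  is a bundle of index $k$ over the complex projective line for which no
  smaller degree suffices.
\end{thm}

The next theorem is our main classification result. It involves no base
change, and the base may be singular, reducible and non-reduced.

\begin{thm}\label{thm:classification}
  Let $W$ be a Weierstrass bundle over a connected scheme $S$, and let
  $k>0$ be invertible on $S$. With the notation of
  definition~\ref{def:nodal}, the $k$-torsion subsheaf of $G$ is
  $j_!\mu_k^\varepsilon$. For $\alpha\in H^1(S,G)$ the following are
  equivalent.
  \begin{enumerate}
  \item The twist $W^\alpha$ carries a line bundle of degree $k$.
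  \item We have $k\alpha=0$.
  \item The class $\alpha$ comes from $H^1(S,j_!\mu_k^\varepsilon)$.
  \end{enumerate}
  If $S$ is proper over $\Bbbk$, if $\operatorname{char}\Bbbk=0$, and if
  at least one fiber is cuspidal, then twisting is a bijection
  $$
  H^1_c(U,\mu_k^\varepsilon)\longrightarrow
  \{\text{twists of $W$ whose index divides $k$}\},
  $$
  under which the order of a class is the index of the bundle.
\end{thm}

In the last situation the projective twists thus depend only on the
topology of $U$ and on the cover of branches. If $\varepsilon$ is trivial,
there is an exact sequence
$$
0\to H^0(S\setminus U,\mu_k)/\mu_k\to H^1_c(U,\mu_k)\to H^1(S,\mu_k).
$$
On the left one sees the data of Kebekus' construction, one root of unity
for each connected component of the cuspidal locus. The classes on the
right are killed by finite base change.

\begin{cor}\label{cor:main}
  Assume that $\operatorname{char}\Bbbk=0$.
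  \begin{enumerate}
  \item Let $W$ be a Weierstrass bundle over a smooth projective curve of
    genus $b$ over $\Bbbk$, with exactly $r$ cuspidal fibers,
    $0<r<\infty$. The number of twists whose index divides $k$ is
    $k^{2b-1+r}$ if $\varepsilon$ is trivial, and $\gcd(2,k)\,k^{2b-2+r}$
    otherwise.
  \item Let $X$ be a bundle of singular cubics over a normal projective
    $\Bbbk$-variety $S$ of dimension at least two. Assume that the
    cuspidal locus is the support of an ample divisor, or that $S$ is a
    projective space. Then $X$ is projective if and only if it has a
    section in $X^{\sm}$.
  \end{enumerate}
\end{cor}

In positive characteristic, an arbitrary base is handled by the following
statement.

\begin{prop}\label{prop:p}
  Let $X$ be a bundle of singular cubics over a connected $\FF_p$-scheme
  $S$, and write $X\times_SS^\flat=X(P,\Sigma)$. Then $X$ is projective if
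  and only if $\omega_{P/S^\flat}|_{\Sigma_{\red}}$ has finite order
  modulo $\Pic(S^\flat)$. This is always the case if all fibers are
  cuspidal.
\end{prop}

For non-normal bases of mixed characteristic, and classes whose order is
not invertible, we do not go beyond lemma~\ref{lem:torsion}.

We turn to worse singularities. Let $X=P\sqcup_\Sigma D$ be a pinched
family and $T$ an $S$-scheme. A double section $\zeta\subset P_T$ is
\emph{contracted} if the map $\zeta\to X$ factors through $T$. There is
then a morphism $X(P_T,\zeta)\to X$, and we call $X(P_T,\zeta)$ a
\emph{cubic bundle of $X$}. These include the partial normalizations of
\cite{Keb02a}, but $T$ may be reducible and non-reduced. If $X$ is
projective, then so are all its cubic bundles, by lemma~\ref{lem:pinch}.
The question is whether the converse holds. In genus $g\geq2$ it only
arises when non-Gorenstein fibers occur, since $\omega_{X/S}$ is otherwise
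a relatively ample line bundle.

\begin{thm}\label{thm:test}
  Let $X=P\sqcup_\Sigma D$ be a pinched family all of whose cubic bundles
  are projective. Then $X$ is projective in each of the following cases.
  \begin{enumerate}
  \item The morphism $\Sigma\to D$ is flat.
  \item The base $S$ is a smooth curve over $\Bbbk$, and $X$ has genus at
    most two.
  \item The base $S$ is projective over $\overline{\FF}_p$.
  \end{enumerate}
\end{thm}

The bound in (2) is optimal. In fact, no test by partial normalizations of
bounded genus can work.

\begin{thm}\label{thm:counter}
  Assume that $\operatorname{char}\Bbbk=0$. For every $n\geq3$ there is a
  pinched family $X$ of genus $n$ over the projective line which is not
  projective, although all its cubic bundles are. Moreover, for every
  finite cover $C\to\PP_1$ by a smooth curve, every pinched family of
  genus less than $n$ which lies between $P_C$ and $X_C$ is projective.
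\end{thm}

\section{Projective twists}\label{sec:projective}

In this section $(W,e)$ is a Weierstrass bundle over a connected scheme
$S$, with group $G$, and $k>0$ is invertible on $S$. We relate line
bundles of degree $k$ on the twists of $W$ to torsors under the
$k$-torsion subgroup $G[k]$.

\subsection{Torsion points and $L$-osculating points}

Suppose for a moment that $W=X(P,\Sigma)$, with $q:\Sigma\to S$. Locally
on the base, a line bundle of degree zero is given by the trivial bundles
on $P$ and $S$, together with a unit on $\Sigma$ which is well defined up
to units of $S$. Thus
\begin{equation}\label{eq:G}
  G=q_*\Gm/\Gm .
\end{equation}

\begin{lem}\label{lem:kummer}
  For any Weierstrass bundle we have $G[k]=j_!\mu_k^\varepsilon$, and the
  following sequence of \'etale sheaves is exact:
  $$
  0\to G[k]\to G\xrightarrow{\ k\ }G\to0 .
  $$
\end{lem}

\begin{proof}
  Multiplication by $k$ is \'etale, and it is surjective on the geometric
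  fibers $\Gm$ and $\Ga$. This gives the sequence and shows that $G[k]$ is
  \'etale over $S$. Its stalks at cuspidal points vanish, so it is the
  extension by zero of its restriction to $U$. To identify that
  restriction we may pass to $S^\flat$, where \eqref{eq:G} applies. Where
  $\Sigma$ splits into two disjoint sections,
  $(u_0,u_\infty)\mapsto u_0/u_\infty$ identifies $G$ with $\Gm$.
  Exchanging the sections changes this identification by inversion.
\end{proof}

If $L$ is a line bundle of degree $k$ on a twist $X$, the
\emph{$L$-osculating points} of \cite{Keb02b} are the points
$x\in X^{\sm}$ with $\cO(kx)=L$ in $\Pic_{X/S}$. By the lemma they form a
torsor under $G[k]$, which induces the $G$-torsor $X^{\sm}$. We will now
see that a line bundle can conversely be recovered from any such torsor.

\subsection{Linearization}

In lemma~\ref{lem:torsion} a factor $k$ is lost, because local line
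bundles need not glue. The singular point allows us to remove this
obstruction, even if it does not define a section over $S$.

\begin{prop}\label{prop:linearization}
  The action of the \'etale sheaf $G[k]$ on $W$ lifts to a linear action
  on $H:=\cO_W(ke)$.
\end{prop}

\begin{proof}
  Let $\Theta$ be the sheaf on the small \'etale site of $S$ whose
  sections are pairs consisting of $\gamma\in G[k]$ and a lift of the
  translation by $\gamma$ to a linear automorphism of $H$. Since
  $k\gamma=0$, this translation fixes the class of $H$ in $\Pic_{W/S}$, so
  lifts exist locally. We obtain a central extension
  $$
  1\to\Gm\to\Theta\to G[k]\to1 .
  $$
  The stalks of $G[k]$ are cyclic, so $\Theta$ is commutative. As $\Gm$ is
  $k$-divisible in the \'etale topology, the $k$-torsion subsheaves form
  an exact sequence
  \begin{equation}\label{eq:theta}
    1\to\mu_k\to\Theta[k]\to G[k]\to1 .
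  \end{equation}
  It suffices to split this sequence.

  The outer terms are \'etale over $S$, so their formation commutes with
  pull-back. By the five lemma, the pull-back of \eqref{eq:theta} to
  $S^\flat$ is the corresponding sequence for $W\times_SS^\flat$. The two
  \'etale sites being equivalent, we may replace $S$ by $S^\flat$. Then $S$
  is reduced and the singular points form a section $s$. Every local
  section of $G[k]$ fixes $s$, because it does so on each geometric fiber.
  Hence $\Theta$ acts on the line bundle $s^*H$, through a character
  $\Theta\to\Gm$ which is the identity on $\Gm$. Its restriction
  $\Theta[k]\to\mu_k$ splits \eqref{eq:theta}.
\end{proof}

\subsection{Translations in the presence of a cusp}

\begin{lem}\label{lem:divisible}
  Let $S$ be proper over $\Bbbk$, with $\operatorname{char}\Bbbk=0$. If
  some fiber of $W$ is cuspidal, then $G(S)$ is divisible.
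\end{lem}

\begin{proof}
  Let $\gamma\in G(S)$. Its $k$th roots form an \'etale $S$-scheme. To
  find a section of it we may replace $S$ by $S^\flat$, so that $S$ is
  reduced and \eqref{eq:G} holds. Represent $\gamma$ locally by a unit $u$
  on $\Sigma$. The function $\Tr(u)^2/\Nm(u)$ is independent of the choice
  of $u$, so it is global and therefore constant. At a cusp its value is
  $4$. In particular $\Tr(u)$ is a unit, and there is a unique global
  representative $u=1+w$ with $\Tr(w)=0$. Then $1=\Nm(u)=1+\Nm(w)$, so
  $w^2=0$ by the Cayley--Hamilton theorem. Consequently $(1+w/k)^k=u$.
\end{proof}

\section{Proof of theorem~\ref{thm:classification} and
  corollary~\ref{cor:main}}

\subsection{The classification}

Lemma~\ref{lem:kummer} identifies $G[k]$ and gives the exact sequence
$$
0\to G(S)/kG(S)\to H^1(S,j_!\mu_k^\varepsilon)\to H^1(S,G)[k]\to0 .
$$
Thus (2) and (3) are equivalent, and (1) implies (2) by
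lemma~\ref{lem:torsion}. If (3) holds, then $\alpha$ is represented by a
cocycle with values in $G[k]$. By proposition~\ref{prop:linearization},
this cocycle reglues the pair $(W,H)$. The result is a line bundle of
degree $k$ on $W^\alpha$, which proves (1).

Under the additional hypotheses the first term of the sequence vanishes by
lemma~\ref{lem:divisible}, and the second is $H^1_c(U,\mu_k^\varepsilon)$.
The equivalence of (1) and (2) now holds for all $k>0$, so the index of
$W^\alpha$ is the order of $\alpha$. \qed

\subsection{Curves}

Let $\mathcal F=\mu_k^\varepsilon$. In case (1) of the corollary, $U$ is
an affine curve, so $H^0_c(U,\mathcal F)=0$. By Poincar\'e duality,
$H^2_c(U,\mathcal F)$ has the same order as the group of coinvariants of
$\mathcal F$. This is $k$ if $\varepsilon$ is trivial and $\gcd(2,k)$
otherwise. The claim follows from the Euler characteristic formula
$$
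|H^2_c(U,\mathcal F)|\big/|H^1_c(U,\mathcal F)|=k^{2-2b-r}.
$$

\subsection{Higher dimension}

Assume that $S\setminus U$ supports an ample divisor. We show that every
$\beta\in H^1_c(U,\mathcal F)$ is zero. Choose a connected finite \'etale
cover $f:U'\to U$ on which $\mathcal F$ becomes a constant sheaf
$\mathcal F'$ and the image of $\beta$ in $H^1(U,\mathcal F)$ vanishes.
The cokernel of the injection $\mathcal F\to f_*\mathcal F'$ is a local
system on a connected non-proper variety, so its $H^0_c$ is zero. Hence
$H^1_c(U,\mathcal F)\to H^1_c(U',\mathcal F')$ is injective.

Let $S'$ be the normalization of $S$ in $U'$. The boundary
$Z'=S'\setminus U'$ supports an ample divisor on a normal projective
variety of dimension at least two, and is therefore connected
\cite[cor.~III.7.9]{Har77}. In the exact sequence
$$
H^0(S',\mathcal F')\to H^0(Z',\mathcal F')\to H^1_c(U',\mathcal F')\to
H^1(S',\mathcal F')
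$$
the first map is thus surjective and the last one injective. Since $S'$ is
normal, $H^1(S',\mathcal F')\to H^1(U',\mathcal F')$ is injective as well.
But $\beta$ maps to zero in $H^1(U',\mathcal F')$, so $\beta=0$. By
theorem~\ref{thm:classification}, a projective bundle is then the trivial
twist of its Jacobian and has a section in its smooth locus. The converse
is clear.

Finally let $S$ be a projective space. If $U$ is empty, then
$j_!\mathcal F=0$. If $U=S$, then $H^1(S,\mathcal F)=0$ because $S$ is
simply connected. In the remaining case $X=X(P,\Sigma)$ by
lemma~\ref{lem:reduction}, and $S\setminus U$ is the hypersurface defined
by the discriminant of $\Sigma\to S$, which is ample. \qed

\section{Proof of theorems~\ref{thm:construction} and \ref{thm:normalform}}

\subsection{The index}

The line bundles of degree $k$ on $\PP(q_*M)$ are the tensor products of
$\cO(k)$ with pull-backs from $S$. By lemma~\ref{lem:pinch}, $X[M]$ thus
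carries a line bundle of degree $k$ if and only if $M^k\in q^*\Pic(S)$.

Now let $\Sigma=\Sigma_Z$ and $M=(N,\cO_S,\phi)$, so that $\phi$ is a
generator of $N|_Z$. Restriction to $\sigma_\infty$ shows that $M^k$ is a
pull-back only if it is trivial. A generator of $M^k$ can be scaled to be
$1$ on $\sigma_\infty$. Whether or not $S$ is connected, we obtain:
\begin{equation}\label{eq:criterion}
  \begin{gathered}
    X[M]\text{ carries a line bundle of degree }k\\
    \iff\ \phi^k\text{ extends to a generator of }N^k\text{ on }S.
  \end{gathered}
\end{equation}
The case $M=M_\tau$ completes the proof of theorem~\ref{thm:construction}.
\qed

\subsection{Sufficiency}

Suppose that $X_{S'}\cong X[Z,\tau]$ with $\tau^k=1$, where $S'\to S$ is
finite and flat of degree $d>0$. By \eqref{eq:criterion} there is a line
bundle $L$ of degree $k$ on $X_{S'}$. Let $f:X_{S'}\to X$ be the
projection. The restriction of $f_*L$ to a geometric fiber of $X$ is a
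successive extension of $d$ line bundles of degree $k$. So $\det f_*L$ has
degree $dk$, and $X$ is projective.

\subsection{Necessity}

Suppose that $\ind(X)=k$. The nodal locus is open and non-empty, so
$X=X(P,\Sigma)$ by lemma~\ref{lem:reduction}. We first make the base
change $S_1:=\Sigma\to S$, which is flat of degree two. The double section
$\Sigma_{S_1}$ contains the diagonal section, so it is a sum
$\sigma_0+\sigma_\infty$ of two sections. Locally its algebra is
$R[z]/(z(z-\delta))$, where $\delta$ defines
$Z_1:=\sigma_0\cap\sigma_\infty\subset S_1$.

By flatness, the associated points of $S_1$ lie over the generic point of
$S$, where the fiber is nodal. Hence $\delta$ is not a zero divisor. It
follows that $Z_1$ is a Cartier divisor and that
$R[z]/(z(z-\delta))\cong R\times_{R/\delta}R$. In other words,
$\Sigma_{S_1}=\Sigma_{Z_1}$.

Since $P_{S_1}$ has a section, it is the projectivization of a vector
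bundle, and $X_{S_1}=X[M]$ for some $M$. After tensoring with a pull-back
we may write $M=(N,\cO,\phi)$. By \eqref{eq:criterion} there is a
generator $\psi$ of $N^k$ with $\psi|_{Z_1}=\phi^k$. Let $S'\to S_1$ be
the scheme of $k$th roots of $\psi$ in $N$. It is finite and flat of
degree $k$, in any characteristic, so the preimage $Z$ of $Z_1$ is a
Cartier divisor. On $S'$ the bundle $N$ has a generator $\nu$ with
$\nu^k=\psi$. Write $\phi=\tau\cdot\nu|_Z$. Then $\tau^k=1$, and $\nu$
identifies the pull-back of $M$ with $M_\tau$. Thus
$X_{S'}\cong X[Z,\tau]$, and $S'\to S$ has degree $2k$.

\subsection{Sharpness}

Let $q:\Sigma\to\PP_1$ be a double cover by a complex elliptic curve, with
involution $\iota$. Let $M\in\Pic^0(\Sigma)$ have odd order $k$. Then
$X[M]$ has index $k$ by theorem~\ref{thm:construction}. Suppose that it
becomes isomorphic to some $X[Z,\tau]$ over $S'$. Passing to the
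normalization of a reduced component does not raise the degree, so we may
take $S'$ to be a smooth connected curve.

The isomorphism lifts to the normalizations and respects the conductors.
Hence $S'\to\PP_1$ factors through a map $h:S'\to\Sigma$, and
$\sigma_0,\sigma_\infty$ are given by $h$ and $\iota h$. The two bundles
$\cO(1)$ differ by a pull-back, and $M_\tau$ has isomorphic restrictions
to $\sigma_0$ and $\sigma_\infty$. Therefore
$h^*M\cong h^*\iota^*M\cong h^*M^{-1}$. Taking norms shows that
$M^{2\deg h}$ is trivial. So $k$ divides $\deg h$, and $S'\to\PP_1$ has
degree at least $2k$. This proves theorem~\ref{thm:normalform}. \qed

\subsection{Positive characteristic}

In characteristic zero a unit of finite order is locally constant. In
characteristic $p$ the non-constant ones cannot be avoided.

\begin{exa}\label{exa:p}
  Let $S=\PP_1$ over $\Bbbk$ of characteristic $p$, with coordinate $t$,
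  and take $Z=\{t^2=0\}$ and $\tau=1+t$. For every finite map $f$ from a
  smooth connected curve, $f^*t$ is a non-zero nilpotent on $f^*Z$, and
  $(f^*\tau)^p=1$. By theorem~\ref{thm:construction}, the bundle
  $X[Z,\tau]$ has index $p$ after every such base change. Bundles built
  from constant roots of unity have index prime to $p$. The statement of
  \cite[thm.~3.2]{Keb02b} therefore does not carry over literally.
\end{exa}

\begin{proof}[Proof of proposition~\ref{prop:p}]
  Let $f:A\to B$ be a finite universal homeomorphism of $\FF_p$-schemes.
  The kernel of $\cO_B\to f_*\cO_A$ is nilpotent, and its image contains
  all $p^m$th powers for $m$ large \cite[tag~0CNF]{Stacks}. So there is a
  map $B\to A$ whose two compositions with $f$ are a power of the absolute
  Frobenius. In particular, the kernel and the cokernel of
  $\Pic(B)\to\Pic(A)$ are torsion groups.

  Apply this to $S^\flat\to S$. If $X\times_SS^\flat$ is projective, then
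  so is a Frobenius pull-back of $X$, and hence so is $X$, because the
  relative Frobenius is finite. The criterion now follows from
  lemma~\ref{lem:pinch} and the remark above, applied to
  $\Sigma_{\red}\to\Sigma$. If all fibers are cuspidal, the remark also
  applies to $\Sigma_{\red}\to S^\flat$.
\end{proof}

\section{Proof of theorem~\ref{thm:test}}

Write $\omega=\omega_{P/S}$. If $a,b:T\to P$ define sections of $P_T$ such
that $a+b$ is contracted, the hypothesis and lemma~\ref{lem:pinch} give
\begin{equation}\label{eq:ab}
  a^*\omega^m\cong b^*\omega^m\quad\text{for some }m>0 .
\end{equation}

\subsection{Flat pinchings}

The criterion of lemma~\ref{lem:pinch} can be checked over each connected
component of $D$, so we may assume that $\rho:\Sigma\to D$ has constant
degree $n$. Then $\Sigma\times_D\Sigma$ is a relative effective divisor of
degree $n$ in the $\PP_1$-bundle $\Sigma\times_SP\to\Sigma$. It contains
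the diagonal section $\Delta$, so
$$
\Sigma\times_D\Sigma=\Delta+T
$$
for a relative effective divisor $T$. Let $a,b:T\to\Sigma$ be the
projections; $a$ is flat of degree $n-1$. After base change along $a$, the
divisor $\Delta$ becomes the section $a$, and the divisor $T$ contains the
section $b$. Hence $a+b\subset T\times_D\Sigma$, and $a+b$ is contracted.

Choose $m$ as in \eqref{eq:ab} and let $A=\omega^m|_\Sigma$. The norm of a
line bundle commutes with base change and is multiplicative in the divisor
along which it is taken. Therefore
$$
\rho^*\Nm_\rho(A)\cong A\otimes\Nm_a(b^*A)\cong A\otimes\Nm_a(a^*A)\cong A^n,
$$
and $X$ is projective by lemma~\ref{lem:pinch}.

\subsection{Genus at most two}

The case $g=0$ is trivial, so let $g\in\{1,2\}$.

\begin{lem}\label{lem:length}
  Let $C$ be an integral rational curve of arithmetic genus $g\in\{1,2\}$
  over an algebraically closed field $K$. There is a subscheme
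  $T\subset\Hilb^2(\PP_1)$ of length $g$ whose universal double section is
  contracted by the normalization $\PP_1\to C$.
\end{lem}

\begin{proof}
  The normalization factors into $g$ steps, each of which collapses a
  subscheme of length two. Indeed, let $A\subset B$ be a step in a maximal
  chain of intermediate rings, and $\mathfrak m$ a maximal ideal in the
  support of $B/A$. Nakayama's lemma gives $A+\mathfrak mB\neq B$, so
  $\mathfrak mB=\mathfrak m$. The algebra $B/\mathfrak m$ has no proper
  subalgebra other than $K$, and so has dimension two.

  The first step collapses a divisor $\zeta_0=\{F=0\}$, with $F$ a monic
  quadratic polynomial in a suitable coordinate $z$, and produces a cubic
  $C'$. This settles $g=1$. For $g=2$, let $\xi\subset C'$ be the
  subscheme collapsed next. If $\xi$ consists of two points, or is
  supported at a smooth point, it lifts to a contracted divisor
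  $\zeta_1\neq\zeta_0$, and we take $T=\{\zeta_0,\zeta_1\}$.

  Otherwise $\xi$ is a tangent vector at the singular point, and the
  affine ring of $C$ is $K+K\cdot Fu+F^2K[z]$ for some polynomial $u$. By
  a dimension count there is a polynomial $v\neq0$ of degree at most one
  such that $uv$ is congruent to a constant $c$ modulo $F$. On the divisor
  $\{F=\epsilon v\}$ over $K[\epsilon]/(\epsilon^2)$ we have
  $\epsilon F=0$, hence $F^2=0$ and $Fu=\epsilon c$. This divisor is thus
  contracted, and it defines a non-zero tangent vector to
  $\Hilb^2(\PP_1)$.
\end{proof}

We may replace $S$ by a finite cover by a smooth curve: the hypothesis is
inherited, and projectivity descends by taking norms. So we may assume
that the subscheme which lemma~\ref{lem:length} gives for the geometric
generic fiber is defined over the function field of $S$. Its closure
$T\subset\Hilb^2(P/S)$ is finite and flat of degree $g$ over $S$. The
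universal double section $\zeta\subset P_T$ is contracted. To see this,
note that $\zeta$ maps into $D$ set-theoretically, and that locally on $S$
the scheme $D$ has an affine neighborhood $V$ in $X$. The map
$\cO(V)\to\cO(\zeta)/\cO(T)$ is generically zero and its target is torsion
free over $S$, so it is zero.

Let $Y=X(P_T,\zeta)$. Pull-back of line bundles gives a homomorphism
$$
h:\Pic^0_{X/S}\to\Res_{T/S}\Pic^0_{Y/T}
$$
between smooth groups of finite type and relative dimension $g$. Both have
connected fibers; for the target this follows from \eqref{eq:G}. At a
geometric point $s$, the map on Lie algebras is
$H^1(X_s,\cO)\to H^1(Y_s,\cO)$, which is the restriction of functions
$$
\eta_*\cO_{P_s}/\cO_{X_s}\to\cO(\zeta_s)/\cO(T_s).
$$
Choose a coordinate $z$ on $P_s$ whose pole avoids $\Sigma_s$, and write
$\zeta_s=\{z^2-e_1z+e_2=0\}$. The target is $\cO(T_s)\cdot z$, and the
images of $z,z^2,z^3$ have coefficients
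$$
1,\qquad e_1,\qquad e_1^2-e_2 .
$$
These elements generate the algebra $\cO(T_s)$, because $T_s$ is a
subscheme of the $(e_1,e_2)$-plane. As the algebra has dimension at most
two, they span it. So the map on Lie algebras is surjective, hence
bijective.

It follows that $h$ is \'etale and surjective. Its kernel is \'etale and
of finite type, so it is killed by an integer $m>0$. Then $m$ also kills
the kernel of the map which $h$ induces on $H^1$. By hypothesis, $Y$
carries a line bundle of some degree $k>0$. The torsor $\Pic^k_{X/S}$ maps
equivariantly to $\Res_{T/S}\Pic^k_{Y/T}$, which has a section, so its
class lies in this kernel. Thus $\Pic^{km}_{X/S}$ has a section. By Tsen's
theorem $H^2(S,\Gm)=0$, so the section comes from a line bundle on $X$.

\subsection{The field $\overline{\FF}_p$}

Let $R=P\times_XP$, with projections $p_1,p_2$. A map from a smooth
connected projective curve to $R$ gives two sections $a,b$ with
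$\eta a=\eta b$. Either $a=b$, or $a+b$ is reduced and hence contracted.
By \eqref{eq:ab}, the bundle $p_1^*\omega\otimes p_2^*\omega^{-1}$ is
numerically trivial on $R$. A numerically trivial line bundle on a
projective $\overline{\FF}_p$-scheme is torsion \cite[lem.~2.16]{Kee99}.
Hence there is an isomorphism $p_1^*L\cong p_2^*L$ for some negative power
$L$ of $\omega$.

The failure of the cocycle condition is a unit on the projective scheme
$P\times_XP\times_XP$. It lies in a finite $\overline{\FF}_p$-algebra and
so has finite order. A positive power of $L$ thus carries a descent datum
for $P\to X$. Vector bundles on perfect schemes descend along perfections
of proper surjections \cite[thm.~4.1]{BS17}, and the Picard group of the
perfection of $X$ is $\Pic(X)[1/p]$ \cite[lem.~3.5]{BS17}. So a further
positive power of $L$ comes from $X$, and $X$ is projective. \qed

\section{Proof of theorem~\ref{thm:counter}}

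\subsection{The construction}

Let $S=\PP_1$ with coordinate $t$. Let $P$ and $Q$ be two copies of
$\PP_1\times S$, with fiber coordinates $z$ and $w$, and let
$\varphi:P\to Q$ be given by $w=z^n$. Let $\Delta=\{w=t\}\subset Q$ and
$\Sigma=\varphi^*\Delta$. Then $\Sigma$ is the graph $\{t=z^n\}$, a copy
of $\PP_1$. The line bundle $L_0:=\cO(n,-1)$ on $P$ has degree $n$ and is
trivial on $\Sigma$. By lemma~\ref{lem:pinch}, the family
$X':=P\sqcup_\Sigma S$ is projective.

The trace of $\varphi$ induces a surjection of locally free
$\cO_S$-modules of ranks $n$ and $1$,
$$
\Tr:I_\Sigma/I_\Sigma^2\to I_\Delta/I_\Delta^2 .
$$
Let $\cK$ be its kernel. Then $\cO_D:=\cO_S\oplus\cK$ is a subalgebra of
$\cO_{2\Sigma}$, and the quotient is locally free of rank $n$. We define
$$
X:=P\sqcup_{2\Sigma}D .
$$
This is a pinched family of genus $n$, and $X'$ lies between $P$ and $X$.

\subsection{The family is not projective}

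Assume the contrary. Then some $L\in\Pic(P)$ of positive degree restricts
on $2\Sigma$ to a pull-back from $D$. With respect to an open cover of
$S$, this restriction has transition functions $c(1+\kappa)$, with
$c\in\cO_S^*$ and $\kappa\in\cK$. Since $\kappa\in I_\Delta\cO_{2\Sigma}$,
their norms along $2\Sigma\to2\Delta$ are
$$
c^n(1+\Tr\kappa)=c^n .
$$
So the line bundle $\Nm_\varphi(L)$ on $Q$, which has positive degree,
restricts on $2\Delta$ to a pull-back from $S$. Hence $X(Q,2\Delta)$ is
projective. All its fibers are cuspidal, so by
theorem~\ref{thm:classification} it has a section in its smooth locus.
This is a complete curve in $Q$ disjoint from the ample divisor $\Delta$,
a contradiction.

\subsection{Its cubic bundles are projective}

Let $\zeta\subset P_T$ be contracted. It maps into $\Sigma$
set-theoretically, as $\eta$ is an isomorphism elsewhere. We first work
over $t\neq\infty$ and put $F=z^n-t$. Since $\Tr(z^i)=0$ for $0<i<n$, the
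image of the $(z,t)$-plane in $X$ has affine ring
$$
A=\Bbbk[t]+\sum_{i=1}^{n-1}\Bbbk[t]\,z^iF+F^2\,\Bbbk[z,t].
$$
We have $\cO_\zeta=\cO_T\oplus\cO_Tz$, and $A$ maps into the first
summand. Therefore a function $f$ vanishes on $\zeta$ whenever both $f$
and $zf$ lie in $A$. This applies to $F^2$ and, because $n\geq3$, to $zF$.
The ideal $(zF,F^2)$ defines $\Sigma$ with one embedded point, at $z=t=0$.

The construction of $X$ is invariant under $(z,t)\mapsto(1/z,1/t)$, so the
same holds over $t\neq0$. Thus $\zeta\to P$ factors through a fixed
subscheme $\Sigma^+\subset P$ in which $\Sigma$ is defined by an ideal $J$
of square zero and finite length. Since $H^1(J)=0$, the map
$\Pic(\Sigma^+)\to\Pic(\Sigma)$ is injective. So $L_0$ is trivial on
$\Sigma^+$, and hence on $\zeta$. By lemma~\ref{lem:pinch}, the bundle
$X(P_T,\zeta)$ is projective.

\subsection{Its partial normalizations are projective}

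Let $X''$ be a pinched family of genus less than $n$ between $P_C$ and
$X_C$, and let $K$ be the function field of $C$. Over $K$, the families
$X$, $X'$ and $X''$ correspond to subalgebras $B$, $B'$ and $B''$ of
$\cO(2\Sigma_K)$. Here $B\subsetneq B''$, and $B$ has codimension one in
$B'$.

We claim that $B'\subset B''$. This is clear if $B''\subset B'$. Otherwise
$B''$ contains a function $f$ whose restriction to $\Sigma_K$ does not lie
in $K$. The trace form of $\cO(\Sigma_K)$ is non-degenerate, so
$\Tr(f\kappa)\neq0$ for some $\kappa\in\cK\otimes K$. Then $f\kappa$ lies
in $B''$ and in $B'\setminus B$, which proves the claim.

Since $\cO_{P_C}/\cO_{X''}$ is torsion free over $C$, it follows that
$\cO_{X'_C}\subset\cO_{X''}$. Thus $X''$ is finite over the projective
family $X'_C$, and is itself projective. \qed

\end{document}
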